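\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\re{{\rm e}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{The Positive Occupation Time of Brownian Motion with Two-Valued Drift
via a Comparison of Two Running Maxima.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Simpson and Kuske for the density
of the positive occupation time of Brownian motion with two-valued drift.
The distribution function of the occupation time is the probability that one running maximum
exceeds another, for two independent Brownian motions with constant drift.
The formula follows by differentiating this probability, integrating by parts, and completing a square.
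The proof needs no Feynman-Kac formula, Laplace transform or joint density,
and covers all values of the drift at once.
The constant drift case and long time limits are then obtained in a few lines.
\end{abstract}

\section{Introduction}
\label{sec:INTRO}

In models of dry friction and relay control, the vector field may jump across a surface
and push orbits onto it from both sides.
Orbits then slide along the surface.
If noise is added they instead cross it repeatedly, and their progress along the surface
depends on how their time is divided between the two sides.
With this motivation, Simpson and Kuske \cite{SiKu14} studied {\em Brownian motion with two-valued drift},
\begin{equation}
dx(t) =
\left\{ \begin{array}{lc}
a_L \;, & x(t)<0 \\
-a_R \;, & x(t) \ge 0
\end{array} \right\} \,dt + dW(t) \;,
\qquad x(0) = x_0 \;,
\label{eq:dx}
\end{equation}
and its {\em positive occupation time},
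\begin{equation}
\tau_R(t) = \int_0^t \chi_{[0,\infty)}(x(s)) \,ds \;.
\label{eq:tau}
\end{equation}
In (\ref{eq:dx}), $W$ is a standard Brownian motion and the constants $a_L$ and $a_R$ may have any sign.
The equation, which also occurs in stochastic control \cite{BeSh80,KaSh84},
has a unique strong solution \cite[\S 5.5]{KaSh91}.
The value given to the drift at $x=0$ is immaterial because the zero set of $x$ has measure zero.

We write $p(\tau;t;x_0,a_L,a_R)$ for the PDF (probability density function) of $\tau_R(t)$.
The purpose of this paper is to give a simpler proof of the main theorem of \cite{SiKu14}.

\begin{theorem}[Simpson and Kuske]~\\
Let $a_L, a_R \in \mathbb{R}$, $x_0=0$ and $t>0$.
Then $\tau_R(t)$ has a PDF, given for $0 < \tau < t$ by
\begin{align}
p(\tau;t;0,a_L,a_R) &=
\frac{\re^{\frac{-a_L^2 (t-\tau)}{2}} \re^{\frac{-a_R^2 \tau}{2}}}
{\pi \sqrt{\tau(t-\tau)}} -
\frac{a_R \,\re^{\frac{-a_L^2 (t-\tau)}{2}} \erfc
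\left( \frac{a_R \sqrt{\tau}}{\sqrt{2}} \right)}
{\sqrt{2 \pi (t-\tau)}} -
\frac{a_L \,\re^{\frac{-a_R^2 \tau}{2}} \erfc
\left(\frac{a_L \sqrt{t-\tau}}{\sqrt{2}} \right)}
{\sqrt{2 \pi \tau}} \nonumber \\
&\quad+
\frac{\sqrt{2} (a_L+a_R)}{\sqrt{\pi t}}
\,\re^{\frac{-\left( (a_L+a_R) \tau - a_L t \right)^2}{2t}}
\erfc \left( \frac{-(a_L+a_R) \sqrt{\tau(t-\tau)}}{\sqrt{2t}} \right) \nonumber \\
&\quad+
\mathcal{F}(\tau;t;a_L,a_R) + \mathcal{F}(t-\tau;t;a_R,a_L) \;,
\label{eq:p}
\end{align}
where
\begin{align}
\mathcal{F}(\tau;t;a_L,a_R) &=
\frac{a_L (2 a_L + a_R)}{2 \sqrt{\pi}} \int_0^{t-\tau} \Bigg[
-\frac{\sqrt{\tau} \,\re^{\frac{-a_R^2 \tau}{2}} \re^{\frac{-a_L^2 z}{2}}}
{\sqrt{\pi z} \,(z+\tau)} \nonumber \\
&\qquad+\frac{a_L z - a_R \tau}{\sqrt{2} (z+\tau)^\frac{3}{2}}
\,\re^{\frac{-\left( a_L z - a_R \tau \right)^2}{2(z+\tau)}}
\erfc \left( \frac{-(a_L+a_R) \sqrt{z \tau}}{\sqrt{2(z+\tau)}} \right) \Bigg] \,dz \;.
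\label{eq:Fcal}
\end{align}
\label{th:p}
\end{theorem}

In \cite{SiKu14} the Feynman-Kac formula is used to find a double Laplace transform of $p$.
This is inverted one variable at a time with the help of tables,
and a convolution is then reduced to (\ref{eq:Fcal}) by a calculation that is omitted from the text.
A second route to the law of $\tau_R(t)$ begins with a joint density:
either that of Karatzas and Shreve \cite{KaSh84} for Brownian motion, its local time and its occupation time,
combined with Girsanov's theorem, or its extension by Gairat and Shcherbakov \cite{GaSh17}.
For $a_L = a_R$, with skew reflection allowed at the origin,
this route is taken in \cite{GaSh22} to write $p$ as a single integral,
simplifying a transform calculation of Berezin and Zayats \cite{BeZa17}.
There the main work lies in the joint density.

We start instead from the decomposition of a path into its positive and negative parts, each run on its own clock.
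This idea is classical.
It is set out for standard Brownian motion in \cite[\S 6.3]{KaSh91}, on the way to the joint density,
and our identity (\ref{eq:cross}) is a form of Williams' formula \cite{Wi69}.
Watanabe \cite{Wa95} applied that formula to occupation times of general diffusions,
for which a density formula is given in \cite{WaYa05}.
The link between two independent running maxima and the arc-sine law also appears in \cite{EnLu10}.
Our contribution is to show that the identity can simply be differentiated at fixed $t$,
and that the six terms of (\ref{eq:p}) then come from the product rule and one Gaussian integral.

The whole proof is in \S\ref{sec:PROOF}.
In \S\ref{sec:BEH} we use it to recover two special cases, \S\ref{sub:SPEC}, and long time limits, \S\ref{sub:ASY}.
Its relation to the proof in \cite{SiKu14} is explained in \S\ref{sec:CONC}.

\section{Proof of Theorem \ref{th:p}}
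\label{sec:PROOF}

Throughout, $J$ stands for either $L$ or $R$. We use three textbook facts.
\begin{enumerate}
\item[(i)]
{\em Tanaka's formula} \cite[\S VI.1]{ReYo99}.
If $x$ is a continuous semimartingale with $x(0)=0$, then
$\max(-x(s),0) = \ell(s) - \int_0^s \chi_{(-\infty,0)}(x) \,dx$,
where $\ell$ is continuous, non-decreasing, and constant on every interval on which $x \ne 0$.
\item[(ii)]
{\em Knight's theorem} \cite[\S V.1]{ReYo99}.
If $N_L$ and $N_R$ are continuous local martingales started at zero with $\langle N_L, N_R \rangle = 0$,
then, possibly on an enlarged probability space, $N_J = B_J(\langle N_J \rangle)$
for independent standard Brownian motions $B_L$ and $B_R$.
(Appendix \ref{sec:TIME} recalls the short proof of the case we need.)
\item[(iii)]
{\em The law of the running maximum} \cite[Part II, 2.1.1.4]{BoSa02}.
If $B_J$ is a standard Brownian motion and $M_J(s) = \max_{0 \le u \le s} \left( B_J(u) + a_J u \right)$,
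then for $s>0$ and $y \ge 0$,
\begin{equation}
T_J(s,y) \equiv \Prob(M_J(s) > y) =
\tfrac{1}{2} \erfc \left( \frac{y - a_J s}{\sqrt{2s}} \right) +
\tfrac{1}{2} \re^{2 a_J y} \erfc \left( \frac{y + a_J s}{\sqrt{2s}} \right) \;.
\label{eq:T}
\end{equation}
\end{enumerate}

First we find the distribution function of $\tau_R(t)$.
Let $\chi_L = \chi_{(-\infty,0)}(x)$, $\chi_R = 1 - \chi_L$, and
\[
\tau_J(s) = \int_0^s \chi_J(u) \,du \;, \qquad
Y_L(s) = \int_0^s \chi_L \,dx \;, \qquad
Y_R(s) = -\int_0^s \chi_R \,dx \;.
\]
Since $x = Y_L - Y_R$, fact (i) gives $Y_L = \ell - \max(-x,0)$ and $Y_R = \ell - \max(x,0)$.
Thus $Y_J(s) \le \ell(t)$ for $s \le t$, with equality when $s$ is the last zero of $x$ in $[0,t]$.
So $Y_L$ and $Y_R$ have the same maximum over $[0,t]$.

By (\ref{eq:dx}), $Y_J = N_J + a_J \tau_J$, where $N_L = \int \chi_L \,dW$ and $N_R = -\int \chi_R \,dW$.
Here $\langle N_J \rangle = \tau_J$ and $\langle N_L, N_R \rangle = 0$,
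so (ii) gives $Y_J = B_J(\tau_J) + a_J \tau_J$ with $B_L$ and $B_R$ independent.
The equality of the two maxima therefore reads
\begin{equation}
M_L(t - \tau_R(t)) = M_R(\tau_R(t)) \;.
\label{eq:cross}
\end{equation}
Fix $\tau \in [0,t]$ and let $v = t - \tau$.
Each $M_J$ is non-decreasing, so by (\ref{eq:cross}),
$\tau_R(t) \le \tau$ implies $M_L(v) \le M_R(\tau)$,
and $\tau_R(t) \ge \tau$ implies $M_L(v) \ge M_R(\tau)$.
A tie has probability zero, because the two maxima are independent and at least one has a PDF.
Hence $\tau_R(t)$ has no atoms, and
\begin{equation}
\Prob(\tau_R(t) \le \tau) = \Prob \big( M_L(v) < M_R(\tau) \big) \equiv Q(\tau,v) \;.
\label{eq:cdf}
\end{equation}

Second we differentiate (\ref{eq:cdf}) for $0 < \tau < t$. Let
\[
g_J(s,y) = \frac{1}{\sqrt{2 \pi s}} \,\re^{\frac{-(y - a_J s)^2}{2s}} \;, \qquad
r_J(s,y) = \tfrac{1}{2} \re^{2 a_J y} \erfc \left( \frac{y + a_J s}{\sqrt{2s}} \right) \;,
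\]
and let primes denote derivatives in $y$.
Since $2 a_J y - \frac{(y + a_J s)^2}{2s} = -\frac{(y - a_J s)^2}{2s}$, we have
\begin{equation}
s g_J' = (a_J s - y) g_J \;, \qquad
r_J' = 2 a_J r_J - g_J \;, \qquad
\partial_s r_J = -\tfrac{1}{2} g_J' \;,
\label{eq:rules}
\end{equation}
and so, by (\ref{eq:T}),
\begin{equation}
m_J \equiv -T_J' = 2 (g_J - a_J r_J) \;, \qquad
h_J \equiv \partial_s T_J = \frac{y}{s} \,g_J = a_J g_J - g_J' \;.
\label{eq:mh}
\end{equation}
Note that $m_J(s,\cdot)$ is the PDF of $M_J(s)$. By independence,
\[
Q(\tau,v) = \mathbb{E} \,T_R(\tau,M_L(v)) = 1 - \mathbb{E} \,T_L(v,M_R(\tau)) \;.
\]
We differentiate the first expression in $\tau$ and the second in $v$.
The function $h_J$ is continuous, and bounded when $s$ lies in a compact subset of $(0,\infty)$,
so by dominated convergence both partial derivatives exist and are continuous.
Having no atoms, $\tau_R(t)$ therefore has the PDF
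\begin{equation}
p = Q_\tau - Q_v =
\mathbb{E} \,h_R(\tau,M_L(v)) + \mathbb{E} \,h_L(v,M_R(\tau)) =
\int_0^\infty \left( m_L h_R + h_L m_R \right) dy \;.
\label{eq:pInt}
\end{equation}
Unless stated otherwise, functions with subscript $L$ are evaluated at $(v,y)$,
and those with subscript $R$ at $(\tau,y)$.

By (\ref{eq:mh}) and the relation $r_L g_R' = (r_L g_R)' - (2 a_L r_L - g_L) g_R$ from (\ref{eq:rules}),
\begin{align*}
m_L h_R &= 2 (g_L - a_L r_L)(a_R g_R - g_R') \\
&= -2 g_L g_R' + 2 a_L (r_L g_R)' + 2 (a_L + a_R) g_L g_R - 2 a_L (2 a_L + a_R) r_L g_R \;.
\end{align*}
We add the same identity with $L$ and $R$ exchanged, and integrate.
All terms have Gaussian decay as $y \to \infty$, so
\begin{align}
p &= 2 \big( g_L g_R - a_R g_L r_R - a_L r_L g_R \big) \Big|_{y=0}
+ 4 (a_L + a_R) \int_0^\infty g_L g_R \,dy \nonumber \\
&\quad - 2 a_L (2 a_L + a_R) \int_0^\infty r_L g_R \,dy
- 2 a_R (2 a_R + a_L) \int_0^\infty g_L r_R \,dy \;.
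\label{eq:six}
\end{align}

Third we check that the six terms of (\ref{eq:six}) are, in order, those of (\ref{eq:p}).
For the first three we just put $y=0$.
For the others we evaluate $g_L$ at $(z,y)$, for any $z>0$.
Completing the square,
\[
\frac{(y - a_L z)^2}{z} + \frac{(y - a_R \tau)^2}{\tau} =
\frac{(a_L z - a_R \tau)^2}{z+\tau} +
\frac{z+\tau}{z \tau} \left( y - \frac{(a_L+a_R) z \tau}{z+\tau} \right)^2 \;,
\]
gives
\begin{equation}
I(z) \equiv \int_0^\infty g_L g_R \,dy =
\frac{1}{2 \sqrt{2 \pi (z+\tau)}}
\,\re^{\frac{-(a_L z - a_R \tau)^2}{2(z+\tau)}}
\erfc \left( \frac{-(a_L+a_R) \sqrt{z \tau}}{\sqrt{2(z+\tau)}} \right) \;.
\label{eq:I}
\end{equation}
Thus $4 (a_L+a_R) I(v)$ is the fourth term of (\ref{eq:p}).
Next, the first relation in (\ref{eq:rules}) gives
$(z+\tau) g_L' g_R = \tau (g_L g_R)' + (a_L z - a_R \tau) g_L g_R$, and hence
\begin{equation}
\int_0^\infty g_L' g_R \,dy =
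-\frac{\tau}{z+\tau} \,g_L(z,0) g_R(\tau,0) + \frac{a_L z - a_R \tau}{z+\tau} \,I(z) \;.
\label{eq:integrand}
\end{equation}
The right hand side is $\frac{1}{2 \sqrt{\pi}}$ times the square bracket in (\ref{eq:Fcal}).
For $y>0$ we have $r_L(0^+,y) = 0$, so the last relation in (\ref{eq:rules}) gives
$\int_0^v g_L'(z,y) \,dz = -2 r_L(v,y)$.
Integrating (\ref{eq:integrand}) over $0 < z < v$ therefore yields
\begin{equation}
\mathcal{F}(\tau;t;a_L,a_R) = -2 a_L (2 a_L + a_R) \int_0^\infty r_L(v,y) g_R(\tau,y) \,dy \;,
\label{eq:Fcal2}
\end{equation}
where Fubini's theorem applies because $g_R$ is bounded and $\int_0^\infty |g_L'| \,dy \le \frac{2}{\sqrt{2 \pi z}}$.
This identifies the fifth term.
Exchanging $(a_L,v)$ with $(a_R,\tau)$ identifies the sixth, and the proof is complete.
\hfill $\Box$

\section{Special cases and asymptotics of $p$}
\label{sec:BEH}

Here we show that several properties of $p$ stated in \cite{SiKu14} follow quickly from (\ref{eq:pInt}).
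By (\ref{eq:rules}) and (\ref{eq:mh}), $h_J = a_J m_J - \frac{1}{2} m_J'$.
Substituting this into (\ref{eq:pInt}) gives the compact form
\begin{equation}
p(\tau;t;0,a_L,a_R) = \tfrac{1}{2} \,m_L(t-\tau,0) \,m_R(\tau,0)
+ (a_L + a_R) \int_0^\infty m_L(t-\tau,y) \,m_R(\tau,y) \,dy \;.
\label{eq:pSym}
\end{equation}

\subsection{Constant drift and zero drift}
\label{sub:SPEC}

If $a_R = -a_L = a$, the drift in (\ref{eq:dx}) is constant and the second term of (\ref{eq:pSym}) vanishes.
What remains is the product formula of Akahori \cite{Ak95},
\begin{equation}
p =
\left( \frac{\re^{\frac{-a^2 \tau}{2}}}{\sqrt{\pi \tau}} -
\frac{a}{\sqrt{2}} \erfc \left( \frac{a \sqrt{\tau}}{\sqrt{2}} \right) \right)
\left( \frac{\re^{\frac{-a^2 (t-\tau)}{2}}}{\sqrt{\pi (t-\tau)}} +
\frac{a}{\sqrt{2}} \erfc \left( \frac{-a \sqrt{t-\tau}}{\sqrt{2}} \right) \right) \;,
\end{equation}
which is reached in \cite{SiKu14} by way of Owen's T-function.
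Setting $a=0$ gives L\'{e}vy's arc-sine density, $\frac{1}{\pi \sqrt{\tau(t-\tau)}}$ \cite{Le39}.

\subsection{Long time limits of $p$}
\label{sub:ASY}

Suppose $a_L, a_R > 0$.
The second relation in (\ref{eq:rules}) gives
$r_J(s,y) = \int_0^\infty \re^{-2 a_J w} g_J(s,y+w) \,dw$.
Hence, uniformly in $y$,
\[
|m_J - g_J| = |g_J - 2 a_J r_J| \le \frac{1}{2 a_J} \sup_y |g_J'| = O \left( \frac{1}{s} \right) \;.
\]
Let $t \to \infty$ with $\tau/t$ in a compact subset of $(0,1)$.
Since $m_L m_R - g_L g_R = (m_L - g_L) m_R + g_L (m_R - g_R)$,
the integral in (\ref{eq:pSym}) is $I(t-\tau) + O(1/t)$.
The first term of (\ref{eq:pSym}) is exponentially small because $0 \le m_J \le 2 g_J$,
and the factor $\erfc$ in $I(t-\tau)$ is exponentially close to $2$.
Thus $p$ is asymptotically Gaussian:
\begin{equation}
p(\tau;t;0,a_L,a_R) = \frac{a_L+a_R}{\sqrt{2 \pi t}}
\,\re^{\frac{-\left( (a_L+a_R) \tau - a_L t \right)^2}{2t}} + O \left( \frac{1}{t} \right) \;.
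\end{equation}

Suppose instead that $a_L < 0$, and fix $\tau > 0$.
As $v \to \infty$, $h_L(v,\cdot) \to 0$ uniformly,
and by (\ref{eq:T}), $M_L(v)$ converges in law to an exponential variable with rate $-2 a_L$.
So by (\ref{eq:pInt}) and an integration by parts,
\begin{align}
\lim_{t \to \infty} p
&= -2 a_L \int_0^\infty \re^{2 a_L y} \left( a_R g_R - g_R' \right) dy \nonumber \\
&= -\frac{\sqrt{2} \,a_L}{\sqrt{\pi \tau}} \,\re^{\frac{-a_R^2 \tau}{2}}
- a_L (2 a_L + a_R) \,\re^{2 a_L (a_L+a_R) \tau}
\erfc \left( \frac{-(2 a_L + a_R) \sqrt{\tau}}{\sqrt{2}} \right) \;.
\end{align}
This is the function called $\mathcal{G}(\tau;a_L,a_R)$ in \cite{SiKu14}.
The case $a_R < 0$, with $t - \tau$ fixed, is symmetric.

\section{Discussion}
\label{sec:CONC}

We have obtained Theorem \ref{th:p}, for every $t>0$ and all $a_L, a_R \in \mathbb{R}$,
from the observation that the two halves of the path attain a common maximum, $\ell(t)$.
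The calculation is short because the value, $y$, of this maximum is kept as a variable until the end.
For fixed $y$ each term is a function of $(a_L,v)$ times a function of $(a_R,\tau)$.

This also shows where the difficulty of the transform method arises.
Let $\omega, \mu > 0$ be the Laplace variables for $v$ and $\tau$, and let
$k_L = \sqrt{2 \omega + a_L^2} - a_L$ and $k_R = \sqrt{2 \mu + a_R^2} - a_R$.
The first passage time PDF $h_L$ has transform $\re^{-k_L y}$,
so $m_L$ has transform $\frac{k_L}{\omega} \re^{-k_L y}$, and likewise for $h_R$ and $m_R$.
The double transform of (\ref{eq:pInt}) is thus
\begin{equation}
\int_0^\infty \left( \frac{k_L}{\omega} + \frac{k_R}{\mu} \right) \re^{-(k_L+k_R) y} \,dy
= \frac{\mu k_L + \omega k_R}{\omega \mu (k_L + k_R)} \;,
\end{equation}
which agrees with the expression that Simpson and Kuske find from the Feynman-Kac formula.
Integrating over $y$ places the two square roots in one denominator,
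and their inversion has to undo this.

The initial condition $x_0 = 0$ is used only to start both maxima from the same level.
Other initial conditions reduce to this one by waiting until $x$ first reaches zero, as in \cite[\S 3]{SiKu14}.

\appendix
\section{Details of the time change}
\label{sec:TIME}

For completeness we recall the standard proof of Knight's theorem \cite[\S V.1]{ReYo99}
for the martingales $N_L = \int \chi_L \,dW$ and $N_R = -\int \chi_R \,dW$ of \S\ref{sec:PROOF}.
The processes $B_J$ are needed only on $[0,t]$.

Leave $\chi_L$ unchanged on $[0,t]$, and redefine it to be $1$ on $(t,t+\tau_R(t)]$ and $0$ on $(t+\tau_R(t),2t]$.
Keep $\chi_R = 1 - \chi_L$.
These processes are still adapted, and now $\tau_L(2t) = \tau_R(2t) = t$.
A continuous martingale is constant on every interval on which its quadratic variation is constant,
so $N_J = B_J(\tau_J)$ for a continuous process $B_J$ on $[0,t]$.

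Given non-random step functions $f_L$ and $f_R$ on $[0,t]$, let $N = \sum_J \int f_J(\tau_J) \,dN_J$.
Then $N(2t) = \sum_J \int_0^t f_J \,dB_J$, a finite sum of increments.
Since $\chi_L \chi_R = 0$, we have $\langle N \rangle(2t) = \sum_J \int_0^t f_J^2 \,du$, which is non-random.
Therefore $\re^{{\rm i} N + \frac{1}{2} \langle N \rangle}$ is a bounded martingale on $[0,2t]$, and
\begin{equation}
\mathbb{E} \exp \left( {\rm i} \int_0^t f_L \,dB_L + {\rm i} \int_0^t f_R \,dB_R \right) =
\exp \left( -\frac{1}{2} \int_0^t \left( f_L^2 + f_R^2 \right) du \right) \;.
\end{equation}
This says that $B_L$ and $B_R$ are independent standard Brownian motions on $[0,t]$.

\begin{thebibliography}{99}

\bibitem{Ak95}
J.~Akahori.
Some formulae for a new type of path-dependent option.
{\em Ann. Appl. Probab.}, 5(2):383--388, 1995.

\bibitem{BeSh80}
V.E.~Bene\v{s}, L.A.~Shepp, and H.S.~Witsenhausen.
Some solvable stochastic control problems.
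{\em Stochastics}, 4:39--83, 1980.

\bibitem{BeZa17}
S.~Berezin and O.~Zayats.
Skew Brownian motion with dry friction: The Pugachev-Sveshnikov approach.
arXiv:1705.10980, 2017.

\bibitem{BoSa02}
A.N.~Borodin and P.~Salminen.
{\em Handbook of Brownian Motion: Facts and Formulae}.
Birkh\"{a}user, Basel, 2nd edition, 2002.

\bibitem{EnLu10}
N.~Enriquez, C.~Lucas, and F.~Simenhaus.
The Arcsine law as the limit of the internal DLA cluster generated by Sinai's walk.
arXiv:0903.4831, 2009.

\bibitem{GaSh17}
A.~Gairat and V.~Shcherbakov.
Density of skew Brownian motion and its functionals with application in finance.
{\em Math. Finance}, 27(4):1069--1088, 2017. arXiv:1407.1715.

\bibitem{GaSh22}
A.~Gairat and V.~Shcherbakov.
Skew Brownian motion with dry friction: joint density approach.
arXiv:2202.07688, 2022.

\bibitem{KaSh84}
I.~Karatzas and S.E.~Shreve.
Trivariate density of Brownian motion, its local and occupation times, with application to stochastic control.
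{\em Ann. Probab.}, 12(3):819--828, 1984.

\bibitem{KaSh91}
I.~Karatzas and S.E.~Shreve.
{\em Brownian Motion and Stochastic Calculus}.
Springer, New York, 2nd edition, 1991.

\bibitem{Le39}
P.~L\'{e}vy.
Sur certains processus stochastiques homog\`{e}nes.
{\em Compositio Math.}, 7:283--339, 1939.

\bibitem{ReYo99}
D.~Revuz and M.~Yor.
{\em Continuous Martingales and Brownian Motion}.
Springer, Berlin, 3rd edition, 1999.

\bibitem{SiKu14}
D.J.W.~Simpson and R.~Kuske.
The positive occupation time of Brownian motion with two-valued drift and asymptotic dynamics of sliding motion with noise.
arXiv:1204.5985, 2012.

\bibitem{Wa95}
S.~Watanabe.
Generalized arc-sine laws for one-dimensional diffusion processes and random walks.
In {\em Stochastic Analysis}, Proc. Sympos. Pure Math. 57, pages 157--172. Amer. Math. Soc., 1995.

\bibitem{WaYa05}
S.~Watanabe, K.~Yano, and Y.~Yano.
A density formula for the law of time spent on the positive side of one-dimensional diffusion processes.
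{\em J. Math. Kyoto Univ.}, 45(4):781--806, 2005.

\bibitem{Wi69}
D.~Williams.
Markov properties of Brownian local time.
{\em Bull. Amer. Math. Soc.}, 75:1035--1036, 1969.

\end{thebibliography}

\end{document}
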